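\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathcal F}

\title{The centroid property for lattices in semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a uniform lattice in a semisimple group has Sapir's centroid
property if and only if every simple factor has rank at most one. The centroid
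property is therefore strictly stronger than rapid decay.
\end{abstract}

\maketitle

Let $\G$ be a finitely generated group with a left-invariant word metric $d$,
and let $Y$ be a set on which $\G$ acts. By a \emph{triangle} we mean a triple
$(x_1,x_2,x_3)\in\G^3$.

A \emph{centroid map at scale $r$} is an equivariant map $c$ from the set of
triangles of diameter at most $r$ to $Y$. When two coordinates are fixed and the
remaining one varies, the values of $c$ form the \emph{envelope} of the fixed
side. We write $\kappa_Y(r)$ for the least $N$ such that some centroid map at
scale $r$ has no envelope with more than $N$ points.

Sapir's \emph{centroid property} \cite{Sap}, recalled in Section~\ref{S-rank1},
requires in particular that $\kappa_Y$ be polynomially bounded for some $Y$ with
finite stabilizers. It implies rapid decay, that is, an inequality
\[
\|f*g\|_2\leq P(r)\,\|f\|_2\,\|g\|_2
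\]
with $P$ a polynomial, for $f,g\in\C\G$ and $f$ supported in the ball of radius
$r$. The following was known (see \cite{Sap}):
\begin{itemize}
\item hyperbolic groups, cocompactly cubulated groups and uniform lattices in
products of rank one groups \cite{CR}, mapping class groups \cite{BM} and Wise's
group \cite{BP} have the centroid property;
\item groups without rapid decay, such as $\SL_3(\Z)$, do not have it.
\end{itemize}

Uniform lattices in $\SL_3$ have rapid decay \cite{RRS,Laf}, but the proofs
provide no centroids. Sapir \cite{Sap} left open how far apart the two properties
are. He raised the possibility that all uniform lattices of higher rank have the
centroid property, which would imply Valette's conjecture that they have rapid
decay. We decide this question.

\begin{theorem}\label{th1}
Let $G=\mathbf G_1(k_1)\times\dots\times\mathbf G_f(k_f)$, where each $k_i$ is a
local field and $\mathbf G_i$ is a connected almost $k_i$-simple algebraic
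group. A uniform lattice in $G$ has the centroid property if and only if every
$\mathbf G_i$ has $k_i$-rank at most one.
\end{theorem}

Together with \cite{RRS,Laf}, this separates the two properties.

\begin{corollary}
Uniform lattices in $\SL_3(\R)$, $\SL_3(\C)$ and $\SL_3(\mathbf Q_p)$ have rapid
decay and do not have the centroid property.
\end{corollary}

Our starting point is the method of Barr\'e and Pichot \cite{BP}. They shrink
each triangle along envelopes of polynomial size until only a point or a flat
triangle is left. They then dispose of the residual triangles by saturating the
envelopes with flats, which is possible because those flats are isolated. We ask
when residual triangles can be disposed of at all, by any choice of centroids,
geometric or not. The obstruction is branching along all three sides. Wherever
the centroid is placed, a flat triangle has a side from which it heads a long way
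towards that centroid. Among the triangles on a given side, only an exponentially
small proportion head towards a given point.

\begin{remark}
\begin{enumerate}
\item The closest earlier result is Haettel's theorem that higher rank lattices
are not coarse median \cite{Ha1}. A coarse median obeys metric and algebraic
conditions that pass to asymptotic cones. A centroid map obeys only a counting
condition, and its values may lie arbitrarily far from the triangle. On the other
hand, our argument needs equivariance and Haettel's does not.
\item Cutting a vector space into regions by comparing coordinates, so that
elementary matrices move the regions off themselves, is a classical device in the
study of property (T); see \cite{Sh}. Passing to a tensor power, as we do in
Lemma~\ref{l-dissip}, is the spectral transfer principle of \cite{Ne}. The
reduction to flat triangles in dimension two goes back to \cite{RRS,Laf,BP0}.
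\item Theorem~\ref{th1} is no evidence against Valette's conjecture. It shows
that criteria such as those of \cite{CR,Sap} cannot prove it by producing
centroids. Centroids have also been used recently for operator-valued Haagerup
inequalities \cite{San}. For a recent proof of rapid decay for
$\widetilde A_2$ groups, see \cite{BN}.
\end{enumerate}
\end{remark}

Section~\ref{S-rank1} treats rank one. Sections~\ref{S-roots} and~\ref{S-flat}
construct the flat triangles, and Section~\ref{S-deduce} completes the proof of
Theorem~\ref{th1}. The result obtained there is stronger: \emph{envelopes must
grow exponentially}, and for a lattice in a simple group, uniform or not, this
holds for every $Y$ without finite orbit (Theorem~\ref{th-exp}). The last two
sections concern CAT(0) complexes of equilateral triangles. There we show that
saturation is the only way of obtaining centroids, and we find the exact growth
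rate of envelopes for $\widetilde A_2$ buildings, exotic ones included
(Theorem~\ref{th-sat}).

\section{Centroids in rank one}\label{S-rank1}

\begin{definition}[\cite{Sap}]\label{d-centroid}
The group $\G$ has the \emph{centroid property} if there are an isometric action
of $\G$ on a pointed metric space $(Y,o)$ with stabilizers of bounded order, an
equivariant map $c:\G^3\to Y$, and a polynomial $P$ with the following property.
For every $r\geq0$, on the set of triangles with $\dist(x_1o,x_2o)\leq r$, the
map $c$ takes at most $P(r)$ values when any two coordinates are fixed.
\end{definition}

Sapir works with $c(e,g,k)$ and states one condition for each pair of
coordinates. Since $\dist(x_1o,x_2o)\leq C\,d(x_1,x_2)$ for some $C$, the
definition gives $\kappa_Y(r)\leq P(Cr)$.

One half of Theorem~\ref{th1} is due to Chatterji and Ruane \cite{CR}. We include
the short argument.

\begin{lemma}\label{l-rank1}
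If every $\mathbf G_i$ has $k_i$-rank at most one, a uniform lattice $\G$ in $G$
has the centroid property.
\end{lemma}

\begin{proof}
The group $\G$ acts properly and cocompactly on a product
$X=X_1\times\dots\times X_f$, where each $X_i$ is a point, a tree or a symmetric
space of rank one. Fix a base point $o\in X$. Given a triangle, choose in each
$X_i$ a point within a fixed distance $\delta$ of the three sides of its
projection. Let $c\in\G$ be an element such that $co$ is within a fixed distance
of the resulting point of $X$. We make these choices when $x_1=e$ and extend them
equivariantly.

Suppose that $d(x_1,x_2)\leq r$. In each factor, the chosen point is within
$Cr+\delta$ of the projections of both $x_1o$ and $x_2o$. Every side has $x_1$ or
$x_2$ as an endpoint. So once a side is fixed, the point is within $\delta$ of a
segment of length at most $Cr+2\delta$ determined by that side. This confines
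$co$ to a union of $O((1+r)^f)$ balls of fixed radius, and
Definition~\ref{d-centroid} holds with $Y=\G$.
\end{proof}

\section{Three root groups}\label{S-roots}

Let $k$ be a local field with an absolute value $|\cdot|$, the usual one if $k$
is $\R$ or $\C$. Fix $t\in k$ with $|t|\geq4$. Let $H$ be $\SL_3(k)$, or the
group $\Sp_4(k)$ of the form $v_1w_4-v_4w_1+v_2w_3-v_3w_2$. It acts on $k^\ell$,
with $\ell=3$ or $4$. We define three root groups $u_i:k\to H$ and three diagonal
elements $b_j\in H$ as follows, where $E_{ab}$ denotes a matrix unit.
\[
\begin{array}{c|c|c}
 & \SL_3(k) & \Sp_4(k)\\ \hline
u_1(s) & 1+sE_{12} & 1+s(E_{12}-E_{34})\\
u_2(s) & 1+sE_{23} & 1+sE_{23}\\
u_3(s) & 1+sE_{31} & 1+sE_{41}\\ \hline
b_1 & \diag(t^{-1},t,1) & \diag(t^{-1},t,t^{-1},t)\\
b_2 & \diag(1,t^{-1},t) & \diag(t^{-1},t^{-2},t^{2},t)\\
b_3 & \diag(t,1,t^{-1}) & \diag(t^{2},t,t^{-1},t^{-2})
\end{array}
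\]
The elements $b_1^n,b_2^n,b_3^n$ are the corners of a triangle in a flat. The
group $u_i$ makes this triangle branch along the side opposite to $b_i^n$. We use
the parameters
\[
S_n=\Big\{\sum_{j=1}^n\varepsilon_jt^j:\ \varepsilon_j\in\{0,1\}\Big\},
\qquad n\geq1.
\]

\begin{lemma}\label{l-S}
The set $S_n$ has $2^n$ elements, and $|s-s'|>2$ for distinct $s,s'\in S_n$. The
set
\[
Q=\{b_j^{-n}u_i(s)b_j^{n}:\ i\neq j,\ n\geq1,\ s\in S_n\}
\]
is relatively compact in $H$.
\end{lemma}

\begin{proof}
If two sequences of digits last differ at the index $j$, the corresponding sums
differ by at least $\frac23|t|^j>2$. Also $|s|\leq2|t|^n$ on $S_n$. For $i\neq j$
the table gives $b_j^{-1}u_i(s)b_j=u_i(t^{-e}s)$ with $e\in\{1,2\}$. So the
elements of $Q$ have the form $u_i(s)$ with $|s|\leq2$.
\end{proof}

For $a\in\Z/\ell\Z$, put
\[
R_a=\{v\in k^\ell:\ v_{a+1}\neq0,\ |v_a|\leq|v_{a+1}|\}.
\]
For $\SL_3(k)$, let $D_i=R_i$. For $\Sp_4(k)$, let $D_1=R_1\cup R_3$, $D_2=R_2$
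and $D_3=R_4$.

\begin{lemma}\label{l-D}
\begin{enumerate}
\item[(i)] The sets $D_1,D_2,D_3$ cover $k^\ell\setminus\{0\}$.
\item[(ii)] For given $i$ and $n$, a vector belongs to $u_i(s)D_i$ for at most
two values of $s\in S_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $v_{a+1}$ is a coordinate of largest absolute value, then $v\in R_a$.

(ii) Let $R_a$ be one of the at most two pieces of $D_i$. The element $u_i(-s)$
keeps $v_{a+1}$ and replaces $v_a$ by $v_a\pm sv_{a+1}$, with a sign independent
of $s$. If $u_i(-s)v$ and $u_i(-s')v$ both lie in $R_a$, then $v_{a+1}\neq0$ and
$|s-s'|\leq2$. So $s=s'$ by Lemma~\ref{l-S}.
\end{proof}

\section{Flat triangles in a lattice}\label{S-flat}

In this section and the next, $G$ is as in Theorem~\ref{th1}, some factor has
rank at least two, and $\G$ is a lattice in $G$. We assume that $\G$ is uniform
or that $G$ has a single factor. We need two standard facts.

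\smallskip
\textbullet\ An almost $k$-simple group of $k$-rank at least two has a
$k$-subgroup whose simply connected cover is $\SL_3$ or $\Sp_4$
\cite[Proposition~I.1.6.2]{Mar}. This gives a proper continuous homomorphism
$H\to G$, with $H$ as in Section~\ref{S-roots}. We let $H$ act on the right
through this homomorphism and leave it out of the notation.

\textbullet\ The group $\G$ is finitely generated, and its word length is bounded
by a multiple of the word length of $G$ for a compact generating set. This is
elementary for uniform lattices. Otherwise it is the theorem of Lubotzky, Mozes
and Raghunathan \cite{LMR}.

\smallskip
Let $\Omega=\G\backslash G$, with its right-invariant probability measure. Fix an
integer $m\geq1$, to be specified in the next section. Choose a relatively
compact Borel set $\F\subset G$ that injects into $\Omega$ and whose image has
measure at least $1-\frac1{6m}$. For $g\in\G\F$, let $[g]$ be the element of $\G$
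such that $g\in[g]\F$.

\begin{definition}
An element $g\in G$ is \emph{$n$-good} if $gb_j^n\in\G\F$ for $j=1,2,3$. Its
\emph{flat triangle} is then
\[
T_n(g)=\big([gb_1^n],[gb_2^n],[gb_3^n]\big).
\]
We write $\Omega_n\subset\Omega$ for the set of classes of $n$-good elements.
\end{definition}

Note that $T_n(\gamma g)=\gamma T_n(g)$ for $\gamma\in\G$.

\begin{lemma}\label{l-flat}
There are constants $C$ and $\beta$, independent of $n$, such that:
\begin{enumerate}
\item[(i)] $\Omega_n^m$ has measure at least $\frac12$ in $\Omega^m$;
\item[(ii)] every $T_n(g)$ has diameter at most $Cn$;
\item[(iii)] for $g\in G$ and $i\neq j$, the $j$-th vertex of $T_n(gu_i(s))$
takes at most $\beta$ values, as $s$ runs over the elements of $S_n$ for which
$gu_i(s)$ is $n$-good.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By invariance, the complement of $\Omega_n$ has measure at most $\frac1{2m}$.

(ii) The element $[gb_i^n]^{-1}[gb_j^n]$ of $\G$ lies in
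$\F\,b_i^{-n}b_j^n\,\F^{-1}$, so its length is $O(n)$.

(iii) By Lemma~\ref{l-S}, this vertex lies in $gb_j^n\,Q\F^{-1}$. Take for
$\beta$ the cardinality of the finite set $\G\cap(Q\F^{-1})^{-1}(Q\F^{-1})$.
\end{proof}

\section{Deducing the absence of centroids}\label{S-deduce}

Theorem~\ref{th1} follows from Lemma~\ref{l-rank1} and case (a) of the next
statement.

\begin{theorem}\label{th-exp}
Let $G$ and $\G$ be as in Section~\ref{S-flat}. There are $a,\varepsilon>0$ such
that
\[
\kappa_Y(r)\geq a\,e^{\varepsilon r}\qquad\text{for all }r\geq0,
\]
for every $\G$-set $Y$ satisfying one of the following:
\begin{enumerate}
\item[(a)] the stabilizers of $Y$ are finite;
\item[(b)] $Y$ has no finite orbit, and $G=\mathbf G(k)$ with $\mathbf G$ simply
connected and almost $k$-simple and $k$ of characteristic different from $2$.
\end{enumerate}
\end{theorem}

In case (a) we take $m=1$, and no representation theory is needed. In case (b) we
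use two results on unitary representations.

\smallskip
\textbullet\ If a representation of $G$ has no nonzero invariant vector, its
coefficients vanish at infinity \cite{HM}. In particular it has no nonzero
$H$-invariant vector.

\textbullet\ There are a compact subgroup $K$ of $H$ and an integer $m$ such
that, for every representation $\pi$ of $H$ without nonzero invariant vector and
every $K$-fixed vector $\xi$, the function $h\mapsto\langle\pi(h)\xi,\xi\rangle$
belongs to $L^m(H)$ \cite{Cow,Oh}. This is our choice of $m$.

\smallskip
Fix $n\geq1$, and let $c$ be a centroid map at scale $Cn$ whose envelopes have at
most $N$ points. We discard the orbits of $Y$ that $c$ misses, so that finitely
many remain. Let
\[
Z=\G\backslash(G\times Y).
\]
This is a disjoint union of spaces $\Lambda\backslash G$, where $\Lambda$ is the
stabilizer of a point of $Y$. The group $G$ acts on $Z$ on the right and
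preserves the measure that comes from Haar measure and counting measure. Define a
Borel map
\[
\sigma:\Omega_n\to Z,\qquad \sigma(\G g)=\G\big(g,\,c(T_n(g))\big).
\]
It is a section of the projection $Z\to\Omega$, so it preserves measure onto its
image. This image is relatively compact: we may assume that $gb_1^n\in\F$, and
then $T_n(g)$ takes only finitely many values.

\begin{lemma}\label{l-few}
Let $\omega\in\Omega$ and $i\in\{1,2,3\}$. As $s$ runs over the elements of $S_n$
with $\omega u_i(s)\in\Omega_n$, the point $\sigma(\omega u_i(s))\,u_i(s)^{-1}$
takes at most $\beta^2N$ values.
\end{lemma}

\begin{proof}
If $\omega=\G g$, this point is $\G\big(g,c(T_n(gu_i(s)))\big)$. By
Lemma~\ref{l-flat}(iii), there are at most $\beta^2$ possibilities for the side
of $T_n(gu_i(s))$ opposite to its $i$-th vertex. Each has an envelope of at most
$N$ points.
\end{proof}

We let $H$ act diagonally on $\Omega^m$ and $Z^m$, and we still write $\sigma$
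for the product map $\Omega_n^m\to Z^m$.

\begin{lemma}\label{l-dissip}
There is a continuous function $\Phi\geq0$ on $Z^m$ such that
\[
I(z)=\int_H\Phi(zh)\,dh
\]
satisfies $0<I(\sigma(\omega))<\infty$ for almost every $\omega\in\Omega_n^m$.
\end{lemma}

\begin{proof}
Let $\xi\geq0$ be a continuous, compactly supported function on $Z$ that is
positive on $\sigma(\Omega_n)$. In case (b), average $\xi$ over $K$. Put
$\Phi(z_1,\dots,z_m)=\xi(z_1)\cdots\xi(z_m)$. By continuity, $I>0$ on the image
of $\sigma$.

In case (a), $H$ acts properly on $Z$, so $I$ is finite everywhere.

In case (b), each stabilizer $\Lambda$ has infinite covolume in $G$. So the
representation $\pi$ of $G$ on $L^2(Z)$ has no nonzero invariant vector, and
neither has its restriction to $H$. Therefore
\[
\int_{Z^m}\Phi(z)I(z)\,dz=\int_H\langle\pi(h)\xi,\xi\rangle^m\,dh<\infty,
\]
and $I$ is finite almost everywhere on the set where $\Phi>0$.
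\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-exp}]
The set $Z'=\{z\in Z^m:0<I(z)<\infty\}$ is $H$-invariant. Fix a nonzero vector
$v_0\in k^\ell$. For $z\in Z'$, define a probability measure $\nu_z$ on
$k^\ell\setminus\{0\}$ by
\[
\nu_z(D)=\frac1{I(z)}\int_H\Phi(zh)\,1_D(hv_0)\,dh .
\]
A change of variable gives $\nu_{zh}(D)=\nu_z(hD)$ for $h\in H$. Hence, by
Lemma~\ref{l-D}(ii),
\begin{equation}\label{e-two}
\sum_{s\in S_n}\nu_{zu_i(s)}(D_i)\leq2\qquad(z\in Z').
\end{equation}

For $\omega\in\Omega^m$, put $f_i(\omega)=\nu_{\sigma(\omega)}(D_i)$ if
$\omega\in\Omega_n^m$ and $\sigma(\omega)\in Z'$. Put $f_i(\omega)=0$ otherwise.
By Lemmas~\ref{l-D}(i) and~\ref{l-dissip}, $f_1+f_2+f_3\geq1$ almost everywhere
on $\Omega_n^m$. So Lemma~\ref{l-flat}(i) gives
\begin{equation}\label{e-half}
\int f_1+\int f_2+\int f_3\geq\tfrac12 .
\end{equation}

Now fix $\omega\in\Omega^m$ and $i$. Apply Lemma~\ref{l-few} in each coordinate.
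We obtain a set $L\subset Z'$ of at most $(\beta^2N)^m$ points with the following
property: whenever $s\in S_n$ and $f_i(\omega u_i(s))\neq0$, we have
$\sigma(\omega u_i(s))=zu_i(s)$ for some $z\in L$. By \eqref{e-two},
\[
\sum_{s\in S_n}f_i(\omega u_i(s))
\leq\sum_{z\in L}\ \sum_{s\in S_n}\nu_{zu_i(s)}(D_i)\leq2(\beta^2N)^m .
\]
Integrate over $\omega$. Since the measure on $\Omega^m$ is invariant, we get
$2^n\int f_i\leq2(\beta^2N)^m$. With \eqref{e-half}, this yields
\[
(\beta^2N)^m\geq 2^n/12 .
\]
Thus $\kappa_Y(Cn)\geq\beta^{-2}(2^n/12)^{1/m}$ for all $n\geq1$, with constants
independent of $Y$. As $\kappa_Y$ is nondecreasing and at least $1$, the theorem
follows.
\end{proof}

In case (b) one may take for $Y$ a union of coset spaces. So saturating the
envelopes with cosets of subgroups of infinite index, in place of flats, cannot
help either. Case (b) can also be read as a rigidity statement.

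\begin{corollary}
Let $\G$ be a lattice in $\mathbf G(k)$, where $\mathbf G$ is simply connected,
almost $k$-simple and of $k$-rank at least two, and $k$ has characteristic
different from $2$. Every homomorphism from $\G$ to a group with the centroid
property has finite image.
\end{corollary}

\begin{proof}
Let $Y$ and $c$ be given by Definition~\ref{d-centroid} for the target group.
Composing $c$ with the homomorphism shows that $\kappa_Y$ is polynomially bounded
for $\G$. So $\G$ has a finite orbit in $Y$. Stabilizers in the target group are
finite, so the image of $\G$ is finite.
\end{proof}

For mapping class groups this recovers, through \cite{BM}, the theorem of Farb,
Kaimanovich and Masur \cite{FM,KM} for these lattices. See \cite{Ha2} for other
extensions of that theorem.

\section{Reduction of triangles in a triangle polyhedron}\label{S-reduc}

From now on, $X$ is a \emph{triangle polyhedron}: a locally finite, simply
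connected, two-dimensional simplicial complex whose vertex links have girth at
least $6$. With equilateral faces of side $1$, it is a CAT(0) space \cite{BH}. We
assume that $\G$ acts on $X$ by automorphisms, and that the action on the vertex
set $V$ is free with finitely many orbits. Let $d_V$ be the graph distance on
$V$.

Centroid maps and envelopes make sense for triples in $V$, with diameters
measured by $d_V$. There are equivariant Lipschitz maps $\G\to V$ and $V\to\G$.
So passing from $\G$ to $V$ or back changes the scale by a bounded factor.

Let $\Delta_n$ be the triangle of side $n$ in the equilateral tiling of the
plane, with its corners numbered. A vertex of $\Delta_n$ has an integer
\emph{height} over each side, counted in rows, and its three heights add up to
$n$. Call a simplicial map \emph{reduced} if it is injective on each simplex and
sends any two faces with a common edge to distinct faces.

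\begin{lemma}\label{l-convex}
Let $A$ be a finite connected union of equilateral faces, all of whose vertex
links are connected and of angular diameter at most $\pi$. A reduced map $A\to X$
is an isometric embedding. In particular its image is convex.
\end{lemma}

\begin{proof}
A shortest path in a link of $A$ has length at most $\pi$. Its image is a path
without backtracking in a graph of girth at least $2\pi$, so it is again a
shortest path. Hence geodesics of $A$ are sent to local geodesics of $X$. These
are geodesics, because $X$ is CAT(0).
\end{proof}

\begin{definition}
A \emph{flat triangle of size $n$} in $X$ is a reduced map $\varphi:\Delta_n\to
X$. A \emph{marking} is an equivariant choice of a vertex $p(\varphi)$ in the
image of each flat triangle of size $n$. Its \emph{width} is the largest number
of values taken by $p(\varphi)$ when the restriction of $\varphi$ to one side is
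fixed. Let $w(n)$ be the least width of a marking.
\end{definition}

By Lemma~\ref{l-convex}, the sides of a flat triangle are CAT(0) geodesics, so
each is determined by its endpoints. The group $\G$ acts freely on flat
triangles.

The graph $(V,d_V)$ is a $K_4$-free bridged graph \cite{Che}. We use the
following description of its intervals and triangles, proved in \cite{CLR};
compare \cite{BP0}. The \emph{interval} $[x,y]$ is the set of vertices on
shortest edge paths from $x$ to $y$.
\begin{enumerate}
\item[(R1)] The interval $[x,y]$ has at most $j+1$ vertices at distance $j$ from
$x$.
\item[(R2)] For all $x_1,x_2,x_3\in V$ there is a flat triangle of some size
$n\geq0$, with corners $x_1',x_2',x_3'$, such that
\[
d_V(x_i,x_j)=d_V(x_i,x_i')+n+d_V(x_j',x_j)\qquad(i\neq j).
\]
\end{enumerate}

The next proposition is the reduction and saturation scheme of \cite{BP}, with
the whole flat replaced by one marked vertex.

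\begin{proposition}\label{p-upper}
There is an equivariant map $c:V^3\to V$ with the following property. For every
integer $r\geq0$, on the triples with $d_V(x_1,x_2)\leq r$, it takes at most
$(r+1)^4\max_{n\leq r}w(n)$ values when two coordinates are fixed.
\end{proposition}

\begin{proof}
Fix a marking of least width in each size. Choose equivariantly a flat triangle
$\varphi$ as in (R2) for each triple, and put $c=p(\varphi)$.

Suppose that $d_V(x_1,x_2)\leq r$. Then $n\leq r$. The corners $x_1',x_2'$ lie in
$[x_1,x_2]$ and the corners $x_1',x_3'$ lie in $[x_1,x_3]$. All three are within
$r$ of $x_1$. Likewise $x_2',x_3'$ lie in $[x_2,x_3]$, within $r$ of $x_2$. By
(R1), fixing two coordinates leaves at most $(r+1)^4$ possibilities for the
corresponding side of $\varphi$. Each of them allows at most $w(n)$ marked
vertices.
\end{proof}

\section{Saturation along flat triangles}\label{S-sat}

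We now show that any centroid, wherever it lies, can be pulled back into the
residual triangle.

\begin{lemma}\label{l-two}
Let $\varphi,\varphi'$ be flat triangles of size $n$ that agree on a side, with
images $T,T'$. There is an integer $h$ such that $\varphi$ and $\varphi'$ agree
on the first $h$ rows over that side, and $T\cap T'$ is the image of these rows
(the side itself if $h=0$). Moreover $T\cup T'$ is convex.
\end{lemma}

\begin{proof}
Take $h$ maximal such that the two maps agree up to height $h$. We may assume
that $h<n$. Let $L$ be the segment of $\Delta_n$ at height $h$.

We claim that $\varphi$ and $\varphi'$ differ on every face of row $h+1$ that has
an edge in $L$. At an interior vertex of $L$, the three faces above $L$ give two
paths of three edges in the link of $X$, one for each map, with the same
endpoints. If these paths share their first or their last edge, they coincide,
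since otherwise the link would contain a cycle of length at most $4$. So
agreement on one face would spread along the whole row, contrary to the choice of
$h$.

Glue two copies of $\Delta_n$ along their parts of height at most $h$. By the
claim, $\varphi$ and $\varphi'$ define a reduced map on the resulting complex
$A$. Away from $L$, the links of $A$ are those of $\Delta_n$. At an interior
vertex of $L$, the link consists of two or three arcs of length $\pi$ with common
endpoints. At an endpoint of $L$, it is a tripod with legs $\pi/3$, $\pi/3$ and
$2\pi/3$, the last being absent if $h=0$. All these links have diameter at most
$\pi$, and Lemma~\ref{l-convex} applies.
\end{proof}

\begin{lemma}\label{l-proj}
Let $y\in X$. The nearest point projections of $y$ to the flat triangles with a
given side all lie in a single one of these triangles.
\end{lemma}

\begin{proof}
There are finitely many such triangles. Let $T_0$ be one that is closest to $y$,
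and let $T$ be any other. Let $p_0$ and $p$ be the projections of $y$ to $T_0$
and $T$. Suppose that $p\notin T_0$. The geodesic from $p$ to $p_0$ lies in
$T\cup T_0$ by Lemma~\ref{l-two}, so an initial part of it lies in $T$. The
distance to $y$ is convex and is no larger at $p_0$ than at $p$. So all points of
this initial part are at least as close to $y$ as $p$ is. This contradicts the
uniqueness of the projection to $T$.
\end{proof}

\begin{proposition}\label{p-lower}
Let $Y$ be a $\G$-set with finite stabilizers. If there is a centroid map on $V$
at scale $n$, with values in $Y$ and envelopes of at most $N$ points, then
$w(n)\leq(n+1)^2N$.
\end{proposition}

\begin{proof}
Finite groups fix points of $X$, so there is an equivariant map $Y\to X$. We may
therefore assume that the centroids are points of $X$. For a flat triangle
$\varphi$ of size $n$, project the centroid of its three corners to its image.
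Let $p(\varphi)$ be a vertex, chosen equivariantly, of the smallest simplex
containing this projection.

When one side of $\varphi$ is fixed, there are at most $N$ possible centroids. By
Lemma~\ref{l-proj}, the marked vertices arising from any one of them lie in a
single flat triangle. That triangle has at most $(n+1)^2$ vertices.
\end{proof}

\begin{theorem}\label{th-sat}
Let $X$ and $\G$ be as in Section~\ref{S-reduc}.
\begin{enumerate}
\item[(i)] The group $\G$ has the centroid property if and only if $w$ is
polynomially bounded.
\item[(ii)] If $X$ is an $\widetilde A_2$ building of order $q$, then for
$n\geq1$,
\[
\tfrac13\,q^{n/3}\leq w(n)\leq2\,q^{\lceil n/3\rceil}.
\]
Thus the least possible size of envelopes on $V$ at scale $r$ is $q^{r/3}$, up to
polynomial factors, and $\G$ does not have the centroid property.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (i) follows from Propositions~\ref{p-upper} and~\ref{p-lower}. So does
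the last sentence of (ii), once the bounds on $w$ are proved.

We first count the flat triangles of size $n$ with a given side, building them
row by row. Each link is the incidence graph of a projective plane of order $q$.
In this graph, two vertices at distance $3$ are joined by exactly one path of
three edges with a prescribed first edge. Hence each choice of a face on the
first edge of the side extends to exactly one row. The top of this row is again a
geodesic segment, because the links have girth $6$. There are $q+1$ choices for
the first row.

For each later row, the first face must differ from the face below it, which
leaves $q$ choices. All the faces on the base of the row then differ from those
below them, by the same uniqueness of paths. So there are $(q+1)q^{h-1}$
possibilities for the first $h\geq1$ rows, and each extends to $q^{n-h}$ flat
triangles.

For the upper bound, fix a vertex of $\Delta_n$ whose three heights are at most
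$\lceil n/3\rceil$, and mark its image. Given any one side, the marked vertex is
determined by the first $\lceil n/3\rceil$ rows over that side.

For the lower bound, take a marking of width $w$. Let $B_i$ be the set of flat
triangles whose marked vertex has height at least $n/3$ over the $i$-th side.
Since the three heights add up to $n$, the sets $B_1,B_2,B_3$ cover all flat
triangles of size $n$.

Fix the $i$-th side. By Lemma~\ref{l-two}, the triangles on this side that
contain a given vertex at height at least $n/3$ share their first
$\lceil n/3\rceil$ rows. They therefore form a proportion at most $q^{-n/3}$ of
the triangles on this side. At most $w$ vertices are marked, so $B_i$ has
proportion at most $wq^{-n/3}$ among the triangles with this $i$-th side.

The stabilizer of a side is trivial. So the families of triangles with a given
$i$-th side inject into the finite set of $\G$-orbits of flat triangles of size
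$n$, and their images partition it. Hence each $B_i$ accounts for a proportion at
most $wq^{-n/3}$ of these orbits, and $1\leq3wq^{-n/3}$.
\end{proof}

Branching along all three sides is needed for this obstruction. Suppose that one
side of each flat triangle can be singled out, equivariantly, so that every
segment is the chosen side of only polynomially many triangles. Marking the
opposite corner then gives polynomial width, and $\G$ has the centroid property.

\end{document}
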